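\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}

\title[Joining rigidity on abelian covers]{A short proof of joining rigidity for horocycle flows on abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan proved that every ergodic joining of the horocycle flow on a $\Z$ or $\Z^2$-cover of a compact hyperbolic surface with another horocycle flow comes from a common finite cover. We give a short proof of this theorem. Symbolic dynamics and limit theorems are replaced by an explicit integrable weight, which satisfies a window inequality along every horocycle. We also show that the theorem fails for $\Z^d$-covers with $d\geq 3$.
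\end{abstract}

\maketitle

\section{Introduction}

Ratner \cite{Ra83} showed that an ergodic joining of two horocycle flows on hyperbolic surfaces of finite area is either the product measure or comes from a common finite cover. Mohammadi and Oh \cite{MO}, building on work of Flaminio and Spatzier \cite{FS}, classified joinings for geometrically finite surfaces and $3$-manifolds, and Warren \cite{Wa} treated a class of manifolds of higher dimension. The first classification in infinite genus is due to Pan \cite{Pan}. The purpose of this paper is to give a short proof of Pan's theorem.

Let $G=\operatorname{PSL}_2(\R)$, and write
\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
a_\tau=\begin{pmatrix}e^{\tau/2}&0\\0&e^{-\tau/2}\end{pmatrix},\qquad
u^+_r=\begin{pmatrix}1&0\\r&1\end{pmatrix}.
\]
These form subgroups $U$, $A$ and $U^+$. A subgroup $\Gamma_1<G$ is called a \emph{$\Z^d$-cover} if it is the kernel of a surjective homomorphism $\theta:\Gamma_0\to\Z^d$, where $\Gamma_0$ is a cocompact lattice and $d\geq1$. Given such a $\Gamma_1$ and a discrete subgroup $\Gamma_2<G$, put
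\[
X_i=\Gamma_i\backslash G,\qquad Z=X_1\times X_2 .
\]
Let $m_i$ be the Haar measure on $X_i$, let $\pi_i:Z\to X_i$ be the projection, and let $\Delta(g)=(g,g)$.

\begin{defn}
A \emph{$U$-joining} is a locally finite $\Delta(U)$-invariant Borel measure $\mu$ on $Z$ such that $(\pi_i)_*\mu$ is a finite positive multiple of $m_i$ for $i=1,2$. It is \emph{ergodic} if it is ergodic for $\Delta(U)$.
\end{defn}

\begin{defn}
Let $g_0\in G$ be such that $\Lambda=\Gamma_1\cap g_0^{-1}\Gamma_2g_0$ has finite index in both $\Gamma_1$ and $g_0^{-1}\Gamma_2g_0$, and let $t\in\R$. The image of a Haar measure on $\Lambda\backslash G$ under $\Lambda g\mapsto(\Gamma_1g,\Gamma_2g_0gu_t)$ is called a \emph{finite cover self-joining}.
\end{defn}

\begin{thm}[Pan \cite{Pan}]\label{thm:main}
If $\Gamma_1$ is a $\Z$ or $\Z^2$-cover and $\Gamma_2$ is an arbitrary discrete subgroup of $G$, then every ergodic $U$-joining on $Z$ is a finite cover self-joining.
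\end{thm}

The assumption $d\leq2$ is used once, through a theorem of Rees \cite{Re}: if $d\leq 2$, then for almost every $x\in X_1$ there are $\tau_n\to+\infty$ such that $xa_{\tau_n}$ converges. The appendix, which is not needed for the proof, shows that this assumption cannot be dropped.

\subsection*{On the proof of Theorem \ref{thm:main}}
The proof in \cite{Pan}, the only one we know of, has three parts. First, two window properties are derived from the asymptotics of horocycle integrals. This requires a symbolic coding, the renewal estimates of Ledrappier and Sarig \cite{LS}, a law of the iterated logarithm, and the description of generic points by Sarig and Schapira \cite{SS}. Second, quasi-regular maps are used as in \cite{MO} to prove that the joining has finite fibers and, up to translation, is $\Delta(A)$-invariant. Third, a further divergence argument, based on a weak $(C,\alpha)$-good property, shows that an $AU$-equivariant set-valued map is $U^+$-equivariant.

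We keep Ratner's strategy, and the idea from \cite{MO,Pan} of carrying it out with a window property. The three parts are replaced as follows.
\begin{enumerate}
\item Hopf's ratio theorem allows any positive integrable function in the denominator. We take $e^{-|\xi|}$, where $\xi$ is the $\Z^d$-coordinate. This function satisfies a window inequality at \emph{every} point, for an elementary reason: a deck transformation carries a horocyclic arc into a small part of itself, up to bounded error, and changes $\xi$ by a bounded amount (Theorem \ref{thm:window}).
\item Polynomial divergence is used just once. It shows that a set of positive measure is tangent to the $\Delta(G)$-orbits in a precise sense (Proposition \ref{prop:key}). Invariance under $\Delta(A)$ is a quick consequence.
\item Magnifying this set at a density point with recurrent geodesic produces a $\Delta(G)$-orbit of positive measure (Proposition \ref{prop:atom}). Finiteness of the fibers needs no separate proof.
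\end{enumerate}

Several of the ideas are borrowed. Playing polynomial divergence against a compact set that misses its own translates is Ratner's method \cite{Ra83}; see also \cite[\S1.5]{Mor}. So is the contraction of the resulting matrix estimate by the geodesic flow \cite{Ra82}, which is also used in \cite{FS,MO,Pan}. Magnification at a conical limit point is familiar from Mostow rigidity; see \cite{Tu}. The bounded displacement of deck transformations plays a related role in the study of harmonic functions on abelian covers \cite{LyS}. We have not seen Theorem \ref{thm:window} or Proposition \ref{prop:example} in the literature.

Apart from Rees's theorem, the proof quotes only classical facts: the density of closed geodesics on a compact surface, Hopf's ratio theorem, Moore's theorem and Markov's inequality. Each is stated where it is used.

\subsection*{Notational convention}
\begin{enumerate}
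\item For $z\in Z$ and $g\in G$ we abbreviate $z\Delta(g)$ to $zg$. The image of a measure $\nu$ under right translation by $g$ is $\nu g$.
\item Elements of $G$ near $e$ are represented by matrices near $I$, and $\|\cdot\|$ is the largest absolute value of an entry.
\item $G$ acts on $\partial\HH=\R\cup\{\infty\}$ by M\"obius maps $s\mapsto h(s)$. If $h=(h_{ik})$ and $j=h_{21}s+h_{22}\neq0$, then
\begin{equation}\label{eq:commute}
hu_s=u_{h(s)}\,q_h(s),\qquad q_h(s):=\begin{pmatrix}j^{-1}&0\\h_{21}&j\end{pmatrix},\qquad h'(s)=j^{-2}.
\end{equation}
\end{enumerate}

\section{Window property}

In this section and the next, $d\geq 1$ is arbitrary.

\begin{thm}\label{thm:window}
There is an integrable Borel function $\psi:X_1\to(0,1]$ with the following properties.
\begin{enumerate}
\item For every compact $B\subset G$ there is $C_B\geq1$ such that
\[
C_B^{-1}\psi(x)\leq\psi(xb)\leq C_B\,\psi(x)\qquad(x\in X_1,\ b\in B).
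\]
\item There is $\kappa>0$ such that, for all $x\in X_1$ and $T\geq1$,
\begin{equation}\label{eq:window}
\int_{15T/16}^{T}\psi(xu_t)\,dt\geq\kappa\int_0^T\psi(xu_t)\,dt .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1: the weight.}
Let $D\subset G$ be a relatively compact Borel set whose translates $\gamma D$, $\gamma\in\Gamma_0$, partition $G$. Define $\xi=\theta(\gamma)$ on $\gamma D$, so that
\begin{equation}\label{eq:deck}
\xi(\gamma g)=\theta(\gamma)+\xi(g)\qquad(\gamma\in\Gamma_0,\ g\in G).
\end{equation}
The function $\psi=e^{-|\xi|}$ descends to $X_1$. It is integrable because $\sum_{n\in\Z^d}e^{-|n|}<\infty$. For compact $B\subset G$ we have
\begin{equation}\label{eq:bounded}
\sup_{g\in G,\ b\in B}|\xi(gb)-\xi(g)|<\infty .
\end{equation}
Indeed, by \eqref{eq:deck} we may take $g\in D$, and $DB$ meets only finitely many translates of $D$. This proves (1).

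\textbf{Step 2: a compact family of contractions.}
Let $J=(\frac{15}{16},1)$, and consider the open set $O=\{h\in G:h([0,1])\subset J\}$. Closed geodesics are dense on a compact hyperbolic surface. In other words, the pairs of fixed points of the hyperbolic elements of a cocompact lattice are dense in $\partial\HH\times\partial\HH$. So for each $g\in G$, the lattice $g^{-1}\Gamma_0g$ has an element $g^{-1}\gamma g$ with attracting point in $J$ and repelling point outside $[0,1]$. A power of this element lies in $O$, and the same power of $\gamma$ works on a compact neighborhood of $g$. Finitely many of these neighborhoods cover $\overline D$. Hence there is a compact set $B\subset O$ that meets $g^{-1}\Gamma_0g$ for every $g\in G$.

\textbf{Step 3: comparison of arcs.}
Write $x=\Gamma_1g$ and $T=e^\tau$ with $\tau\geq0$. All bounds below are independent of $g$ and $T$. By Step 2 there are $\gamma\in\Gamma_0$ and $h\in B$ with $\gamma ga_\tau=ga_\tau h$. By \eqref{eq:deck} and \eqref{eq:bounded},
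\[
\theta(\gamma)=\xi(ga_\tau h)-\xi(ga_\tau)
\]
is bounded. For $s\in[0,1]$, the identities $u_{Ts}=a_\tau u_sa_{-\tau}$ and \eqref{eq:commute} give
\[
\gamma gu_{Ts}=ga_\tau hu_sa_{-\tau}=gu_{Th(s)}\cdot a_\tau q_h(s)a_{-\tau}.
\]
No element of $B$ has a pole in $[0,1]$. So, by compactness, $q_h(s)$ is bounded and $h'(s)$ is bounded below by a positive constant. Conjugation by $a_\tau$ only divides the lower left entry of $q_h(s)$ by $T$, so $a_\tau q_h(s)a_{-\tau}$ is bounded too. By \eqref{eq:deck} and \eqref{eq:bounded} again, $\xi(gu_{Ts})-\xi(gu_{Th(s)})$ is bounded. Thus, for a uniform constant $C$,
\[
\int_0^1\psi(xu_{Ts})\,ds\leq C\int_0^1\psi(xu_{Th(s)})\,h'(s)\,ds\leq C\int_J\psi(xu_{Ts})\,ds .
\]
This is \eqref{eq:window} with $\kappa=1/C$.
\end{proof}

\section{Polynomial divergence}

Let $\mu$ be an ergodic $U$-joining, scaled so that $(\pi_1)_*\mu=m_1$. The function $w=\psi\circ\pi_1$ is positive and $\mu$-integrable. By \eqref{eq:window}, $\int_0^\infty w(zu_t)\,dt=\infty$ for every $z$, so the flow is conservative. Hopf's ratio theorem \cite{Ho37} therefore says that, for each $f\in L^1(\mu)$ and $\mu$-almost every $z$,
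\begin{equation}\label{eq:hopf}
\lim_{T\to\infty}\frac{\int_0^Tf(zu_t)\,dt}{\int_0^Tw(zu_t)\,dt}=\frac{\mu(f)}{\mu(w)} .
\end{equation}
Call $z$ \emph{generic} if \eqref{eq:hopf} holds for all $f\in C_c(Z)$. Since $w$ is bounded below on compact sets, it suffices to test countably many $f$. So the generic points form a conull Borel set.

The goal of this section is the following estimate.

\begin{prop}\label{prop:key}
There are a compact set $L\subset Z$ of generic points with $\mu(L)>0$, a neighborhood $V$ of $e$ in $G$, and a constant $M$ with the following property. If
\[
p=\begin{pmatrix}\lambda^{-1}&0\\r&\lambda\end{pmatrix}\in V
\]
and both $(x,y)$ and $(xp,y')$ lie in $L$, then $y'=ykp$ for some $k\in G$ with
\begin{equation}\label{eq:key}
|k_{11}-1|,\ |k_{22}-1|\leq M|r|,\qquad |k_{21}|\leq Mr^2,\qquad |k_{12}|\leq1 .
\end{equation}
In particular, $k\in U$ if $r=0$.
\end{prop}

We begin with two standard facts; compare \cite[Lemmas 7.7 and 7.16]{MO}.

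\begin{lem}\label{lem:generic}
\begin{enumerate}
\item Let $n=(a_\tau,u_\sigma a_\tau)$. If $z$ and $zn$ are both generic, then $\mu n=\mu$.
\item If $\mu$ is invariant under $(e,u_\sigma)$, then $\sigma=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $znu_t=zu_{e^\tau t}\,n$. Take $f,f_0\in C_c(Z)$ with $\mu(f_0)>0$ and $(\mu n)(f_0)>0$. The ratio of the integrals of $f$ and $f_0$ along the orbit of $zn$ tends to $\mu(f)/\mu(f_0)$ because $zn$ is generic. It tends to $(\mu n)(f)/(\mu n)(f_0)$ because $z$ is generic. So $\mu n$ is proportional to $\mu$. Both measures project to $m_1$, so they are equal.

(2) The measure $(\pi_2)_*(w\mu)$ is finite, nonzero, $u_\sigma$-invariant and absolutely continuous with respect to $m_2$. The square root of its density is a nonzero $u_\sigma$-invariant vector in $L^2(X_2)$. Moore's theorem \cite{Moo} says that, in a unitary representation of $G$, a vector fixed by some $u_\sigma\neq e$ is fixed by $G$. So if $\sigma\neq0$, this vector is a constant, and $m_2(X_2)<\infty$. This is impossible, since $\mu(Z)=m_1(X_1)=\infty$.
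\end{proof}

For $k\in G$ near $e$, put
\[
k_t:=u_{-t}ku_t=\begin{pmatrix}k_{11}-k_{21}t&P_k(t)\\k_{21}&k_{22}+k_{21}t\end{pmatrix},
\]
where $P_k(t)=k_{12}+(k_{11}-k_{22})t-k_{21}t^2$. Markov's inequality says that a polynomial of degree at most two that is bounded by $1$ on $[0,T]$ has derivative bounded by $8/T$ there. Evaluating $P_k'$ at $0$ and $T$, we see that if $|P_k|\leq1$ on $[0,T]$, then
\begin{equation}\label{eq:markov}
\sup_{[0,T]}|P_k'|\leq\frac8T,\qquad |k_{11}-k_{22}|\leq\frac8T,\qquad |k_{21}|\leq\frac8{T^2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\textbf{Step 1: choice of $L$ and $V$.}
Let $C=2C_B$, where $B=\{g:\|g-I\|\leq\frac12\}$, and fix $\epsilon>0$ with $(1+C^2)\epsilon<\kappa$. Choose a compact set $K$ of generic points with $\mu(w\chi_{K^c})<\epsilon\mu(w)$. By Lemma \ref{lem:generic}, $K$ is disjoint from $K(e,u_\sigma)$ for every $\sigma\neq0$. By compactness there is $0<\delta<\frac1{12}$ such that
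\begin{equation}\label{eq:separate}
K\cap K(q,hq)=\emptyset
\quad\text{if }\|q-I\|\leq4\delta,\ \ \|h-u_\sigma\|\leq\delta,\ \ \tfrac12\leq|\sigma|\leq1 .
\end{equation}
By \eqref{eq:hopf} there are $T_0\geq1$ and a set $L_0$ of generic points with $\mu(L_0)>0$ such that
\begin{equation}\label{eq:good}
\int_0^T(w\chi_{K^c})(zu_t)\,dt\leq\epsilon\int_0^Tw(zu_t)\,dt\qquad(z\in L_0,\ T\geq T_0).
\end{equation}
Put $T_1=\max\{2T_0,16/\delta\}$. Let $V$ be a symmetric neighborhood of $e$ so small that every $k\in V^3$ satisfies $\|k-I\|\leq\delta/2$ and $|P_k|<1$ on $[0,T_1]$. Let $L$ be a compact subset of $L_0$, of positive measure, that is contained in a set of the form $z_0(V\times V)$.

Now let $p$, $z=(x,y)$ and $z'=(xp,y')$ be as in the statement. Then $y'\in yV^2$, so $y'=ykp$ for some $k\in V^3$.

\textbf{Step 2: $|P_k(t)|<1$ whenever $t\geq0$ and $|r|t\leq\delta$.}
Suppose not, and let $T$ be the first positive time at which $|P_k|=1$. Then $T>T_1$ and $|r|T\leq\delta$. By \eqref{eq:markov}, for $t\in[\frac{15}{16}T,T]$,
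\begin{equation}\label{eq:drift}
\|k_t-u_{P_k(t)}\|\leq\frac\delta2+\frac8T\leq\delta,\qquad \frac12\leq|P_k(t)|\leq1 .
\end{equation}

For $0\leq s\leq2T$ we have $|\lambda+rs-1|\leq3\delta$. By \eqref{eq:commute}, it follows that $\|q_p(s)-I\|\leq4\delta$ and $\frac12\leq p'(s)\leq2$. Since $p(0)=0$, the substitution $t=p(s)$ maps an interval $[0,S]$ with $T/2\leq S\leq 2T$ onto $[0,T]$. For corresponding times $s$ and $t$, \eqref{eq:commute} gives
\[
z'u_s=zu_t\cdot\big(q_p(s),\,k_t\,q_p(s)\big).
\]
This has two consequences. By Theorem \ref{thm:window}(1), the measures $w(zu_t)\,dt$ and $w(z'u_s)\,ds$ agree up to a factor between $C^{-1}$ and $C$. By \eqref{eq:separate} and \eqref{eq:drift}, at least one of $zu_t$ and $z'u_s$ lies outside $K$ when $t\in[\frac{15}{16}T,T]$.

Put $W=\int_0^Tw(zu_t)\,dt>0$. Using \eqref{eq:window}, and then \eqref{eq:good} for both $z$ and $z'$, we get
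\begin{align*}
\kappa W\leq\int_{15T/16}^Tw(zu_t)\,dt
&\leq\int_0^T(w\chi_{K^c})(zu_t)\,dt+C\int_0^S(w\chi_{K^c})(z'u_s)\,ds\\
&\leq\epsilon W+C\epsilon\int_0^Sw(z'u_s)\,ds\leq(1+C^2)\epsilon W .
\end{align*}
This contradicts the choice of $\epsilon$.

\textbf{Step 3: conclusion.}
Apply \eqref{eq:markov} with $T=\delta/|r|$, or with $T\to\infty$ if $r=0$. We obtain
\[
|k_{11}-k_{22}|\leq8|r|/\delta,\qquad |k_{21}|\leq8r^2/\delta^2 .
\]
Since $\|k-I\|\leq\delta/2$ and $k_{11}k_{22}=1+k_{12}k_{21}$, these bounds imply \eqref{eq:key} with $M$ depending only on $\delta$.
\end{proof}

\section{Joining classification}

From now on $d\leq2$, and $\mu$ is an ergodic $U$-joining with $(\pi_1)_*\mu=m_1$.

\subsection{$\Delta(A)$-invariance}

\begin{lem}\label{lem:A}
Some translate of $\mu$ by an element of $\{e\}\times U$ is $\Delta(A)$-invariant.
\end{lem}

\begin{proof}
The compact set $\pi_1(L)$ has positive Haar measure. So for every small $\tau$ it contains a pair of points $x$, $xa_\tau$. Proposition \ref{prop:key} with $p=a_\tau$ gives points $z$ and $zn_\tau$ in $L$, where $n_\tau=(a_\tau,u_{\sigma(\tau)}a_\tau)$ for some $\sigma(\tau)\in\R$. By Lemma \ref{lem:generic}(1), $\mu$ is $n_\tau$-invariant.

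Fix a small $\tau_0\neq0$. Translating $\mu$ by $(e,u_t)$ replaces $\sigma(\tau)$ by $\sigma(\tau)+(e^\tau-1)t$, so we may arrange that $\sigma(\tau_0)=0$. The commutator of $n_{\tau_0}$ and $n_\tau$ is then $(e,u_{(e^{\tau_0}-1)\sigma(\tau)})$. By Lemma \ref{lem:generic}(2), $\sigma(\tau)=0$ for all small $\tau$.
\end{proof}

This translate is again an ergodic $U$-joining, and it suffices to prove Theorem \ref{thm:main} for it. So we assume that $\mu$ is $\Delta(AU)$-invariant, and we take $L$, $V$, $M$ from Proposition \ref{prop:key} for this measure.

\subsection{Rigidity of the fiber measures}

Disintegrate $\mu=\int\delta_x\otimes\mu_x\,dm_1(x)$, where the $\mu_x$ are probability measures on $X_2$. For each $b\in AU$ we have $\mu_{xb}=\mu_xb$ almost everywhere. So the map $g\mapsto\mu_{\Gamma_1g}\,g^{-1}$ is unchanged, almost everywhere, by each right translation in $AU$. By Fubini's theorem it agrees almost everywhere with a Borel function $F$ of the point $g(\infty)\in\partial\HH=G/AU$. Thus
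\begin{equation}\label{eq:boundary}
\mu_{\Gamma_1g}=F(g(\infty))\,g,\qquad F(\gamma\eta)=F(\eta)\gamma^{-1}\quad(\gamma\in\Gamma_1)
\end{equation}
for almost all $g$ and $\eta$. We set $F=0$ on a $\Gamma_1$-invariant null set and redefine $\mu_x$ on a null set, so that \eqref{eq:boundary} holds everywhere. Let $\ell$ be the probability measure $d\eta/(\pi(1+\eta^2))$ on $\partial\HH$.

\begin{prop}\label{prop:atom}
There are $y_0\in X_2$ and $c>0$ such that $F(\eta)(\{y_0\})\geq c$ for $\ell$-almost every $\eta$.
\end{prop}

\begin{proof}
Write $L_x=\{y:(x,y)\in L\}$. Choose $c>0$ so that
\[
E=\{g\in G:\mu_{\Gamma_1g}(L_{\Gamma_1g})\geq c\}
\]
has positive Haar measure. By the theorems of Lebesgue, Fubini and Rees, almost every $g\in E$ has the following two properties:
\begin{enumerate}
\item[(a)] $0$ is a density point of $\{r\in\R:gu_r^+\in E\}$;
\item[(b)] $g_n:=\gamma_nga_{\tau_n}$ converges in $G$ for some $\gamma_n\in\Gamma_1$ and $\tau_n\to+\infty$.
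\end{enumerate}
Fix such a $g$, put $x=\Gamma_1g$, choose $y\in L_x$, and set $y_n=yg^{-1}\gamma_n^{-1}$. We claim that, for every compact neighborhood $N$ of $e$,
\begin{equation}\label{eq:zoom}
\ell\{\eta:F(\eta)(y_nN)\geq c\}\longrightarrow1\qquad(n\to\infty).
\end{equation}

Fix $R>0$. Let $|\rho|\leq R$ and $r=e^{-\tau_n}\rho$, and suppose that $gu_r^+\in E$. Since $\gamma_ngu_r^+a_{\tau_n}=g_nu_\rho^+$ and $u_\rho^+(\infty)=1/\rho$, \eqref{eq:boundary} gives
\[
F\big(g_n(1/\rho)\big)=\mu_{xu_r^+}\,u_{-r}^+\,g^{-1}\gamma_n^{-1}.
\]
For large $n$ we have $u_r^+\in V$. By Proposition \ref{prop:key}, every point of $L_{xu_r^+}$ then has the form $yku_r^+$ with $k$ as in \eqref{eq:key}. Hence $F(g_n(1/\rho))$ gives mass at least $c$ to the set of points
\[
ykg^{-1}\gamma_n^{-1}=y_n\cdot g_n\,(a_{-\tau_n}ka_{\tau_n})\,g_n^{-1},
\]
where $k$ ranges over the elements satisfying \eqref{eq:key}. For these $k$,
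\[
a_{-\tau_n}ka_{\tau_n}=\begin{pmatrix}k_{11}&e^{-\tau_n}k_{12}\\e^{\tau_n}k_{21}&k_{22}\end{pmatrix}=I+O(e^{-\tau_n}),
\]
with an implied constant depending only on $M$ and $R$. Since $g_n$ is bounded, all these points lie in $y_nN$ once $n$ is large.

By (a), the set of $\rho\in[-R,R]$ with $gu_r^+\notin E$ has Lebesgue measure tending to $0$. Moreover $R$ is arbitrary, and the maps $\rho\mapsto g_n(1/\rho)$ distort $\ell$ by a bounded factor. This proves \eqref{eq:zoom}.

By \eqref{eq:zoom}, the probability measure $\int F\,d\ell$ gives mass at least $c/2$ to $y_nN$ for large $n$. So $y_n$ cannot tend to infinity in $X_2$, and along a subsequence it converges to a point $y_0$. For each $N$ we have $y_nN\subset y_0N^2$ far along this subsequence. Thus \eqref{eq:zoom} shows that $F(\eta)(y_0N^2)\geq c$ for almost every $\eta$. Letting $N$ shrink to $\{e\}$ along a sequence finishes the proof.
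\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:boundary} and Proposition \ref{prop:atom}, for almost every $\eta$,
\[
F(\eta)(\{y_0\gamma\})=F(\gamma\eta)(\{y_0\})\geq c\qquad\text{for all }\gamma\in\Gamma_1 .
\]
Since $F(\eta)$ is a probability measure, the orbit $y_0\Gamma_1$ is finite. Writing $y_0=\Gamma_2g_0$, this means that $\Lambda=\Gamma_1\cap g_0^{-1}\Gamma_2g_0$ has finite index in $\Gamma_1$.

Let $\nu$ be the image of the Haar measure on $\Lambda\backslash G$ under $\Lambda g\mapsto(\Gamma_1g,\Gamma_2g_0g)$. Its fiber measure over $\Gamma_1g$ is $\sum_{y\in y_0\Gamma_1}\delta_{yg}$, so $c\nu\leq\mu$ by \eqref{eq:boundary}. The density $d\nu/d\mu$ is $\Delta(U)$-invariant, hence constant by ergodicity. Therefore $\mu$ is a multiple of $\nu$.

Finally, $(\pi_2)_*\nu=[g_0^{-1}\Gamma_2g_0:\Lambda]\,m_2$. This measure is locally finite because $\mu$ is a joining, so the index is finite. Thus $\mu$ is a finite cover self-joining.
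\end{proof}

\appendix
\section{$\Z^d$-covers with $d\geq3$}

The following example parallels the failure of Mostow rigidity for Fuchsian groups of convergence type \cite{AZ}.

\begin{prop}\label{prop:example}
Let $\Gamma_1$ be a torsion-free $\Z^d$-cover with $d\geq3$. Then for some discrete subgroup $\Gamma_2<G$ there is an ergodic $U$-joining on $Z$ that is not a finite cover self-joining.
\end{prop}

Call a vector $x$ \emph{divergent} if $xa_\tau$ leaves every compact set as $\tau\to+\infty$. We use three known facts. On any hyperbolic surface, the divergent vectors form a null set or a conull set \cite{Ho71}. For $d\geq3$ they are conull in $X_1$ \cite{Re}. The action of $U$ on $(X_1,m_1)$ is ergodic \cite{BL}.

\begin{proof}
The surface $S_1=\Gamma_1\backslash\HH$ has infinite genus, so it contains a nonseparating simple closed geodesic $\alpha$. Cut along $\alpha$ and reglue with a twist by half its length. This gives a complete hyperbolic surface $S_2=\Gamma_2\backslash\HH$ and an isometric embedding $\iota:S_1\setminus\alpha\to S_2$ that does not extend continuously to $\alpha$. We let $\iota$ act on unit tangent vectors as well.

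For divergent $x\in X_1$, the point
\[
\phi(x)=\iota(xa_\tau)\,a_{-\tau}
\]
is independent of $\tau$ for large $\tau$. The map $\phi$ is a bijection between the divergent vectors of $X_1$ and those of $X_2$; its inverse is built in the same way from $\iota^{-1}$. It commutes with $A$. It also commutes with $U$, because $xu_ta_\tau=xa_\tau u_{e^{-\tau}t}$. It preserves Haar measure, since on each of countably many pieces it is a composition of measure-preserving maps. Its image therefore has positive measure, and so is conull. Hence the graph of $\phi$ carries an ergodic $U$-joining.

Suppose this is a finite cover self-joining. Since $\phi$ is a bijection, both indices equal $1$. So $\phi(x)=\Phi(x)u_t$ almost everywhere, for some orientation-preserving isometry $\Phi:S_1\to S_2$ and some $t\in\R$. Commutation with $A$ forces $t=0$. The vectors whose forward ray misses $\alpha$ have positive measure, and $\phi=\iota$ on them. So $\Phi$ and $\iota$ agree at some unit tangent vector, and hence on the connected surface $S_1\setminus\alpha$. Then $\iota$ extends continuously to $\alpha$, a contradiction.
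\end{proof}

\end{document}
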